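\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\sP}{\mathsf P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}

\begin{document}
\title{A Variational Principle for General Reproducing Kernels and the Gibbs Measures of Determinantal Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a positive definite kernel with locally integrable diagonal on a discrete or continuous space. We prove a variational principle in the reproducing kernel Hilbert space of $A$ and apply it to the interaction $-\log\det A$. This interaction never has more than one Gibbs measure. If $A$ is a bounded operator, the determinantal point process of $A(I+A)^{-1}$ is that measure. This removes Yoo's nondegeneracy hypotheses on discrete spaces and answers a question of Georgii and Yoo in the continuum. A nonzero translation invariant kernel on $\ZZ^d$ or $\RR^d$, bounded or not, has a Gibbs measure if and only if its spectral measure is not purely singular. We also show that the identity $\alpha\beta=1$, in the generality stated by Yoo, fails for some convolution operators on $\ZZ$, although for convolution operators it holds almost surely for every stationary random partition.
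\end{abstract}

\section{Introduction}
We study the particle system in which a finite configuration $\xi$ has the energy
\begin{equation}\label{eq:V}
V(\xi)=-\log\det(A(x,y))_{x,y\in\xi},
\end{equation}
where $A$ is a positive definite kernel on a space $E$. We first prove a variational principle in the reproducing kernel Hilbert space (RKHS) $\cH_+$ of $A$. We then determine the Gibbs measures of \eqref{eq:V}.

Suppose for the moment that $E$ is countable and that $A$ is bounded on $l^2(E)$. Write $\|f\|_-^2=(f,Af)$, and let $(e_x)$ be the standard basis. For $\xi\subset E$ and $x\notin\xi$ put
\begin{align}
\alpha(x,\xi)&:=\inf\{\|e_x-f\|_-^2:\ f\in\operatorname{span}\{e_y:y\in\xi\}\},\label{eq:alpha}\\
\beta(x,\xi)&:=\inf\{\|g\|_+^2:\ g\text{ finitely supported},\ g(x)=1,\ g|_\xi=0\}.\label{eq:beta}
\end{align}
Shirai and Takahashi \cite{ST} proved that $\alpha\beta=1$ when $A\ge cI$ for some $c>0$. For such $A$ they showed that the determinantal point process (DPP) $\mu$ of $K=A(I+A)^{-1}$ is the unique Gibbs measure of \eqref{eq:V}. Yoo \cite{Y} stated both results, deriving the Gibbs property from the identity, under the weaker hypothesis
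\begin{itemize}
\item[(H)] $A$ is bounded, $\ker A=\{0\}$, and the completion $\cH_-$ of $l^2(E)$ in $\|\cdot\|_-$ is a RKHS on $E$.
\end{itemize}

The identity $\alpha\beta=1$ expresses a symmetry between particles and holes, which is absent in the continuum. There, Georgii and Yoo \cite[Section 3]{GY} considered DPP's with $\|K\|<1$ and asked when the Papangelou intensity is the one prescribed by \eqref{eq:V}. They proved one inequality in general. They obtained equality under a continuity assumption, which they verified for continuous kernels of finite range in the absence of percolation; see also \cite{Y0}. Later, Bufetov, Qiu and Shamov \cite{BQS} showed that the conditional measures of every Hermitian DPP are determinantal, with kernels given as almost sure martingale limits. The conditional measures have been computed for special kernels, such as the Bergman kernel \cite{Bu}. We know of no general answer to the question in \cite{GY}.

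Our approach is to replace the support constraint in \eqref{eq:beta} by a penalty. The local Papangelou intensity of $\mu$ in a region $\La$ is exactly the reciprocal of
\begin{equation}\label{eq:betaL}
\beta_{[\La]}(x,\xi):=\inf\Big\{\|g\|_+^2+\int_{\La^c}|g|^2\,d\lambda:\ g\in\cH_+,\ g(x)=1,\ g|_{\xi\cap\La}=0\Big\},
\end{equation}
where $\lambda$ is the reference measure. This formula involves neither holes nor $A^{-1}$. We obtain the following results, on discrete and continuous spaces alike.
\begin{itemize}
\item For every bounded $A$ and every configuration, $1/\beta_{[\La]}\to\alpha$ (Theorem \ref{thm:VP}). Hence $\mu$ is a Gibbs measure (Theorem \ref{thm:exist}(a)). So the answer to the question of Georgii and Yoo is: always.
\item For every $A$, bounded or not, there is at most one Gibbs measure (Theorem \ref{thm:unique}). Since $A$ may be replaced by $zA$, this holds at every activity $z$.
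\item For translation invariant kernels we decide exactly when a Gibbs measure exists (Theorem \ref{thm:exist}(b)).
\end{itemize}

A change in the form of the principle is necessary, because \emph{the identity $\alpha\beta=1$ does not hold under} (H) \emph{alone}. Theorem \ref{thm:old} gives a necessary and sufficient condition for it, an almost sure version, and a translation invariant counterexample. The conclusions of \cite{Y} on the limit of the Papangelou intensities and on Gibbs measures remain true, as special cases of ours.

Section 2 fixes the setting and states the results. The variational principle is proved in Section 3, and the theorems on Gibbs measures in Section 4. Section 5 treats the identity $\alpha\beta=1$. The Appendix contains examples.

\section{Preliminaries and Main Results}
\subsection{Reproducing Kernel Hilbert Spaces}
Let $E$ be a locally compact, second countable Hausdorff space with a Radon measure $\lambda$, which may have atoms. We write $\La\Subset E$ if $\La$ is a relatively compact Borel set. Limits $\La\uparrow E$ are taken along any increasing sequence of such sets that eventually contains each compact set. Inner products are antilinear in the first argument.

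By a \emph{kernel} we mean a positive semidefinite Borel function $A$ on $E\times E$ such that $A(x,x)$ is locally integrable and the RKHS $\cH_+$ of $A$ is separable \cite{Ar}. Put $v_x=A(\cdot,x)$, so that $g(x)=(v_x,g)_+$ for $g\in\cH_+$. We call $A$ \emph{bounded} if it defines a bounded operator on $L^2=L^2(E,\lambda)$. Equivalently, the natural map $J:\cH_+\to L^2$ is defined and bounded, and then $A=JJ^*$.

Every bounded, positive, locally trace class operator $A$ has a kernel in this sense. Indeed, take $\sum_kg_k(x)\overline{g_k(y)}$, where the $g_k$ are Borel versions of the images under $A^{1/2}$ of an orthonormal basis, set equal to zero on the null set where $\sum_k|g_k|^2=\infty$.

For $\eta\subset E$ and a Borel set $W\subset E$ define
\[
\|g\|_W^2:=\|g\|_+^2+\int_W|g|^2d\lambda,\qquad
\cH_W^\eta:=\{g\in\cH_+:\ g|_\eta=0,\ \|g\|_W<\infty\}.
\]
By Fatou's lemma $\cH_W^\eta$ is complete in $\|\cdot\|_W$, so it is a RKHS. We denote its reproducing kernel by $G_W^\eta$, and we omit an index when it is the empty set. For finitely supported $c:E\to\mathbb C$ we have
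\begin{equation}\label{eq:max}
G_W^\eta[c]:=\sum_{x,y}\overline{c(x)}G_W^\eta(x,y)c(y)
=\max_{g\in\cH_W^\eta}\Big\{2\operatorname{Re}\sum_x\overline{c(x)}g(x)-\|g\|_W^2\Big\}.
\end{equation}
The maximizer is $\sum_yc(y)G_W^\eta(\cdot,y)$. In particular, $G_W^\eta[c]$ decreases as $\eta$ or $W$ grows.

For a finite list of points $X=(x_i)$ we write $G(X)=(G(x_i,x_j))_{i,j}$, and $X\zeta$ denotes the concatenation of two lists. Hadamard's inequality gives
\begin{equation}\label{eq:Had}
0\le\det G_W^\eta(X)\le\prod_iA(x_i,x_i).
\end{equation}

Two of these kernels have their own names:
\[
K:=G_E,\qquad A_{[\La]}:=G_{\La^c}\quad(\La\Subset E).
\]
Let $G|_\La$ denote the integral operator of $G$ on $L^2(\La)$. If $A$ is bounded, then $\|g\|_E^2=(g,(I+J^*J)g)_+$, and therefore
\[
K=J(I+J^*J)^{-1}J^*=A(I+A)^{-1}.
\]
For general $A$, the same computation for the kernel $G_{\La^c}$ and the measure $1_\La\lambda$ gives $A_{[\La]}|_\La=K|_\La(I-K|_\La)^{-1}$. So the notation agrees with that of \cite{Y}.

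We call $A$ \emph{translation invariant} if $E$ is $\ZZ^d$ or $\RR^d$, with counting or Lebesgue measure, and
\begin{equation}\label{eq:TI}
A(x,y)=\int e^{2\pi i(x-y)\cdot t}\,\sigma(dt),\qquad \sigma=w\,dt+\sigma_{\rm s}.
\end{equation}
Here $\sigma$ is a nonzero finite measure on $\TT^d=\RR^d/\ZZ^d$ or on $\RR^d$, and $\sigma_{\rm s}$ is its singular part.

\subsection{Determinantal Point Processes and Gibbs Measures}
Let $\cX$ be the space of locally finite subsets of $E$ with its usual $\sigma$-algebra, and write $\xi_\La=\xi\cap\La$. For $\La\Subset E$ define a measure on the finite subsets of $\La$ by
\[
\int F\,dL_\La=\sum_{n\ge0}\frac1{n!}\int F(\{x_1,\dots,x_n\})\,\lambda(dx_1)\cdots\lambda(dx_n),
\]
the integrals running over distinct points of $\La$. For every kernel $G$, Fredholm's expansion reads
\begin{equation}\label{eq:Fred}
\int\det G(\zeta)\,L_\La(d\zeta)=\det(I+G|_\La)\le\exp\int_\La G(x,x)\,\lambda(dx).
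\end{equation}
Thus we have a probability measure
\[
\sP_\La[G](d\zeta):=\frac{\det G(\zeta)}{\det(I+G|_\La)}\,L_\La(d\zeta).
\]

Throughout, $\mu$ is the DPP with correlation functions $\det K(X)$. Correlation functions obeying the bound \eqref{eq:Had} determine a point process \cite{So}. We will see in Subsection 3.1 that $\mu$ exists and that its marginal on $\La$ is $\sP_\La[A_{[\La]}]$. Its local Papangelou intensity is therefore
\begin{equation}\label{eq:alphaL}
\alpha_{[\La]}(x,\xi):=\frac{\det A_{[\La]}(x\xi_\La)}{\det A_{[\La]}(\xi_\La)},\qquad x\in\La.
\end{equation}
The denominator is positive $\mu$-almost surely.

Extending \eqref{eq:alpha}, let $\alpha(x,\xi)$ be the squared distance in $\cH_+$ from $v_x$ to $\operatorname{span}\{v_y:y\in\xi\}$. Then $\alpha(x,\xi)=G^\xi(x,x)$. By Proposition \ref{prop:finite}(a) and Lemma \ref{lem:limit}(a) below,
\begin{equation}\label{eq:ratio}
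\det G^\xi(X)=\lim_{\De\uparrow E}\frac{\det A(X\xi_\De)}{\det A(\xi_\De)}
\end{equation}
whenever the denominators are nonzero. This is the Boltzmann factor of $X$ with boundary condition $\xi$.

Accordingly, a probability measure $\nu$ on $\cX$ is a \emph{Gibbs measure} for $A$ if, for every $\La\Subset E$, the conditional law of $\xi_\La$ given $\xi_{\La^c}$ is $\sP_\La[G^{\xi_{\La^c}}]$. This is the specification of \cite{ST,Y,GY}. Under such a measure the denominators in \eqref{eq:ratio} are almost surely positive, since $\det A(\xi_\De)\ge\det G^{\xi_{\De^c}}(\xi_\De)$.

\subsection{Results}
Besides \eqref{eq:betaL} we consider
\[
\beta_*(x,\xi):=\inf\{\|g\|_+^2:\ g\in\cH_+,\ g(x)=1,\ g|_\xi=0\}.
\]
We use the conventions $\inf\emptyset=\infty$ and $1/\infty=0$.

\begin{thm}\label{thm:VP}
Let $A$ be any kernel.
\begin{itemize}
\item[(a)] We have $\alpha=1/\beta_*$. Also $\alpha_{[\La]}=1/\beta_{[\La]}$ whenever the denominator in \eqref{eq:alphaL} is nonzero. (Otherwise we take this as the definition of $\alpha_{[\La]}$.)
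\item[(b)] If $A$ is bounded, then for every $\xi\in\cX$ and every $x\in E$,
\begin{equation}\label{eq:VP}
\lim_{\La\uparrow E}\alpha_{[\La]}(x,\xi)=\alpha(x,\xi).
\end{equation}
\item[(c)] If $A$ is translation invariant and $\int w\,dt>0$, then for $\mu$-almost every $\xi$, \eqref{eq:VP} holds for all $x$.
\end{itemize}
\end{thm}

The next two theorems describe the Gibbs measures.

\begin{thm}\label{thm:unique}
Every kernel $A$ has at most one Gibbs measure. If there is one, it is $\mu$, and
\begin{equation}\label{eq:mean}
\int\alpha(x,\xi)\,\mu(d\xi)=K(x,x)\quad\text{for all }x\in E.
\end{equation}
\end{thm}

\begin{thm}\label{thm:exist}
\begin{itemize}
\item[(a)] If $A$ is bounded, the DPP of $A(I+A)^{-1}$ is the unique Gibbs measure.
\item[(b)] If $A$ is translation invariant, a Gibbs measure exists if and only if $\int w\,dt>0$. It is then the DPP with kernel
\begin{equation}\label{eq:KTI}
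K(x,y)=\int e^{2\pi i(x-y)\cdot t}\frac{w(t)}{1+w(t)}\,dt.
\end{equation}
\end{itemize}
In both cases \eqref{eq:ratio} is the compound Papangelou intensity of the Gibbs measure. That is, for $\La\Subset E$ and measurable $F\ge0$,
\begin{equation}\label{eq:GNZ}
\int\sum_{X\subset\xi_\La}F(X,\xi\setminus X)\,\mu(d\xi)=\iint F(X,\xi)\det G^\xi(X)\,L_\La(dX)\,\mu(d\xi).
\end{equation}
\end{thm}

Every positive, locally trace class $K$ with $\|K\|<1$ arises in (a), with $A=K(I-K)^{-1}$. Thus \eqref{eq:GNZ} is the equality $\hat c=\hat c_*$ asked for in \cite{GY}, under the standing hypothesis of that paper and nothing more. Part (b) includes processes with $\|K\|=1$. For unbounded kernels without symmetry, existence can fail even when $\cH_+\cap L^2$ is dense in $\cH_+$; see the Appendix.

Finally we return to the number $\beta$ of \eqref{eq:beta}.

\begin{thm}\label{thm:old}
Let $E$ be countable and discrete, with counting measure. Suppose that $e_y\in\cH_+$ for all $y$, as is the case under {\rm(H)}. Let $\cL^\xi$ be the closed span of $\{e_y:y\notin\xi\}$ in $\cH_+$.
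\begin{itemize}
\item[(a)] Always $\alpha\beta\ge1$. For a given $\xi$, equality holds for all $x\notin\xi$ if and only if $\cL^\xi=\cH^\xi$.
\item[(b)] Let $A$ be translation invariant on $\ZZ^d$, with $\sigma=w\,dt$ and $1/w\in L^1$. Let $\nu$ be any translation invariant probability measure on $\cX$. Then $\alpha\beta=1$ for $\nu$-almost every $\xi$ and all $x\notin\xi$.
\item[(c)] Let $\Phi:[1,\infty)\to[0,\infty)$ be any increasing function. There is a function $w$ on $\TT$ with $0<w\le1$ and $\int\Phi(1/w)\,dt<\infty$ such that the convolution operator on $\ZZ$ with symbol $w$ satisfies {\rm(H)}, and yet $\alpha(x,\xi)\beta(x,\xi)>1$ for some $\xi$ and $x\notin\xi$.
\end{itemize}
\end{thm}

Part (c) contradicts \cite[Theorem 2.3]{Y}; we use the numbering of the arXiv version. It also shows that no integrability condition $\Phi(1/w)\in L^1$ can replace the condition $A\ge cI$ of \cite{ST}.

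\section{Proof of the Variational Principle}
\subsection{Identities in Finite Systems}
The identities of this subsection are known for finite matrices. They correspond to the mean inverse formula of Mutn\'y, Derezi\'nski and Krause \cite{MDK} and to the mean projection formulas in \cite{L,FSS,KL}. The use of finite rank perturbations to prove them is also known; see for example \cite{CFG}. We give proofs in the form we need.

\begin{prop}\label{prop:finite}
Let $\eta\subset E$ and $\La\Subset E$, and let $W$ be a Borel set disjoint from $\La$. Let $X=(x_1,\dots,x_n)$ be any list of points.
\begin{itemize}
\item[(a)] $\det G_W^\eta(X\zeta)=\det G_W^\eta(\zeta)\det G_W^{\eta\cup\zeta}(X)$ for every finite $\zeta$.
\item[(b)] $\int\det G_W^\eta(X\zeta)\,L_\La(d\zeta)=\det(I+G_W^\eta|_\La)\det G_{W\cup\La}^\eta(X)$.
\item[(c)] The correlation functions of $\sP_\La[G_W^\eta]$ are $\det G^\eta_{W\cup\La}$. Its marginal on a Borel set $\La'\subset\La$ is $\sP_{\La'}[G^\eta_{W\cup(\La\setminus\La')}]$.
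\end{itemize}
\end{prop}

\begin{proof}
We work in $\cH_W^\eta$ and put $k_y=G_W^\eta(\cdot,y)$. The space $\cH_W^{\eta\cup\zeta}$ is the orthogonal complement of $\{k_y:y\in\zeta\}$. So (a) is the usual factorization of a Gram determinant.

Let $S=\int_\La k_y(k_y,\cdot)_W\,\lambda(dy)$. This trace class operator has the same nonzero eigenvalues as $G_W^\eta|_\La$. Since $(f,(I+S)g)_W=(f,g)_{W\cup\La}$, we have $(k_x,(I+S)^{-1}k_y)_W=G_{W\cup\La}^\eta(x,y)$. Apply \eqref{eq:Fred} with the measure $1_\La\lambda+\sum_it_i\delta_{x_i}$, where $t_i\ge0$. The Fredholm determinant becomes
\[
\det\Big(I+S+\sum_it_ik_{x_i}(k_{x_i},\cdot)_W\Big)
=\det(I+S)\det\big(\delta_{ij}+t_iG_{W\cup\La}^\eta(x_i,x_j)\big).
\]
Comparing the coefficients of $t_1\cdots t_n$ gives (b).

The first assertion of (c) is (b) with $X\subset\La$. The second is (b) with $\La\setminus\La'$ in place of $\La$.
\end{proof}

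By (c), the measures $\sP_\La[G_{\La^c}]$, $\La\Subset E$, are consistent and have the correlation functions $\det K$. Their projective limit is $\mu$, as announced in Subsection 2.2.

The next lemma bounds the cost of interpolation on a random configuration. It is essential that the bound does not depend on the kernel.

\begin{lem}\label{lem:interp}
Let $G$ be a kernel, $\La\Subset E$, and $u$ a square integrable Borel function on $\La$. Let $m(\zeta)$ be the least squared norm, in the RKHS of $G$, of a function that equals $u$ on $\zeta$. Then
\[
\int m\,d\sP_\La[G]\le\int_\La|u|^2d\lambda.
\]
\end{lem}

\begin{proof}
Put $G'(x,y)=G(x,y)+u(x)\overline{u(y)}$ on $\La$. If $\det G(\zeta)>0$, then $m(\zeta)=u_\zeta^*G(\zeta)^{-1}u_\zeta$ with $u_\zeta=(u(y))_{y\in\zeta}$. Hence $\det G'(\zeta)=(1+m(\zeta))\det G(\zeta)$. For all other $\zeta$ we have $\det G'(\zeta)\ge0$. By \eqref{eq:Fred},
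\[
1+\int m\,d\sP_\La[G]\le\frac{\det(I+G'|_\La)}{\det(I+G|_\La)}
=1+(u,(I+G|_\La)^{-1}u)\le1+\int_\La|u|^2d\lambda.\qedhere
\]
\end{proof}

\subsection{Limit Theorems for the Kernels}
We call $\xi\in\cX$ \emph{regular} if $\cH^\xi\cap L^2$ is dense in $\cH^\xi$. If $A$ is bounded, then $\cH_+\subset L^2$, so every configuration is regular. Parts (a) and (b) below are limit theorems of the kind found in \cite[Section 9]{Ar}.

\begin{lem}\label{lem:limit}
As $\De\uparrow E$, the following limits hold pointwise on $E\times E$:
\begin{itemize}
\item[(a)] $G_W^{\xi_\De}\to G_W^\xi$ for every $\xi$ and $W$;
\item[(b)] $G_\De\to K$;
\item[(c)] $G_{\De^c}^{\xi_\De}\to G^\xi$ for every regular $\xi$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The closed subspaces $\cH_W^{\xi_\De}$ of $\cH_W$ decrease to $\cH_W^\xi$, so their orthogonal projections converge strongly.

For (b) and (c) it suffices, by polarization, to treat the quadratic forms \eqref{eq:max}.

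(b) The numbers $G_\De[c]$ decrease and are at least $K[c]$. The maximizers $g_\De$ satisfy $\|g_\De\|_\De^2=G_\De[c]\le A[c]$. A subsequence converges weakly in $\cH_+$, hence pointwise, to some $g$. Along it, weak lower semicontinuity and Fatou's lemma give $\|g\|_E^2\le\liminf\|g_\De\|_\De^2$. Using $g$ as a test function in \eqref{eq:max}, we get $K[c]\ge\lim G_\De[c]$.

(c) By monotonicity and (a), $\limsup G_{\De^c}^{\xi_\De}[c]\le\lim G^{\xi_\De}[c]=G^\xi[c]$. Conversely, every $g\in\cH^\xi\cap L^2$ lies in $\cH_{\De^c}^{\xi_\De}$, and $\int_{\De^c}|g|^2d\lambda\to0$. Therefore
\[
\liminf G_{\De^c}^{\xi_\De}[c]\ge2\operatorname{Re}\sum_x\overline{c(x)}g(x)-\|g\|_+^2.
\]
By regularity, the supremum of the right side over such $g$ is $G^\xi[c]$.
\end{proof}

For finite $\xi$, the Gram--Schmidt procedure shows that $G_W^\xi(x,y)$ is jointly measurable in $(\xi,x,y)$. By (a), this extends to all of $\cX$. In particular, the orthogonal projection $Q_\xi$ of $\cH_+$ onto $\cH^\xi$ is a weakly measurable function of $\xi$.

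\subsection{Regularity in the Translation Invariant Case}
The following lemma is the dimension argument of Murray and von Neumann \cite{MvN}, written with the trace per unit volume. We denote Lebesgue measure on the frequency space by $|\cdot|$.

\begin{lem}\label{lem:dim}
Let $E=\ZZ^d$ or $\RR^d$, and let $\xi$ be a stationary random configuration. Let $\cM(\xi)$ be a closed subspace of $L^2$ whose projection is weakly measurable in $\xi$ and covariant under translations. Let $B_n$ be decreasing Borel sets of frequencies with $|B_n|\to0$. Then, almost surely, the functions in $\cM(\xi)$ whose Fourier transform vanishes on some $B_n$ are dense in $\cM(\xi)$.
\end{lem}

\begin{proof}
Let $C=E\cap[0,1)^d$, and let $\|\cdot\|_{\rm HS}$ be the Hilbert--Schmidt norm. For a covariant random bounded operator $T$, stationarity gives
\begin{equation}\label{eq:trace}
\EE\|T1_C\|_{\rm HS}^2=\sum_{j\in\ZZ^d}\EE\|1_{C+j}T1_C\|_{\rm HS}^2
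=\sum_{j\in\ZZ^d}\EE\|1_CT1_{C-j}\|_{\rm HS}^2=\EE\|T^*1_C\|_{\rm HS}^2.
\end{equation}
Let $P$ be the projection onto $\cM=\cM(\xi)$, and let $F_n$ be the Fourier multiplier with symbol $1_{B_n}$. Let $P'$ be the projection onto the orthogonal complement in $\cM$ of $\bigcup_n(\cM\cap\ker F_n)$.

Let $T_n$ be the partial isometry in the polar decomposition of $F_nP$. It is measurable and covariant, being the strong limit of $F_nP(|F_nP|+\varepsilon)^{-1}$ as $\varepsilon\downarrow0$. Its initial space is $\cM\ominus(\cM\cap\ker F_n)$. Hence $P'\le T_n^*T_n$ and $T_nT_n^*\le F_n$. By \eqref{eq:trace},
\[
\EE\|P'1_C\|_{\rm HS}^2\le\EE\|T_n^*1_C\|_{\rm HS}^2\le\|F_n1_C\|_{\rm HS}^2=|B_n|\to0.
\]
So almost surely $P'1_{C+j}=0$ for all $j$, that is, $P'=0$.
\end{proof}

For the kernel \eqref{eq:TI}, the space $\cH_+$ consists of the functions
\[
g_\phi(x)=\int e^{2\pi ix\cdot t}\phi(t)\,\sigma(dt),\qquad\phi\in L^2(\sigma),\qquad\|g_\phi\|_+=\|\phi\|_{L^2(\sigma)}.
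\]
The decomposition of $\sigma$ induces a decomposition $\cH_+=\cH_{\rm ac}\oplus\cH_{\rm s}$. By Plancherel's theorem,
\begin{equation}\label{eq:Planch}
g_\phi\in L^2\iff g_\phi\in\cH_{\rm ac}\ \text{ and }\ \phi w\in L^2(dt).
\end{equation}
In that case $\|g_\phi\|_E^2=\int|\phi|^2w(1+w)\,dt$, so $K$ is given by \eqref{eq:KTI}. Let $U:\cH_{\rm ac}\to L^2$ send $g_\phi$ to the function with Fourier transform $\phi\sqrt w$. This is an isometry commuting with translations.

\begin{prop}\label{prop:regular}
If $A$ is translation invariant and $\int w\,dt>0$, then $\mu$-almost every $\xi$ is regular.
\end{prop}

\begin{proof}
The process $\mu$ is stationary, with intensity $\rho=K(0,0)>0$.

\emph{Step 1: $\cH^\xi\subset\cH_{\rm ac}$ almost surely.} For compactly supported $f\in L^2$ put $Af=\int f(x)v_x\,\lambda(dx)\in\cH_+$. Fix $h\in\cH_{\rm s}$. If $(u,g)\in L^2\oplus\cH_+$ is orthogonal to all the pairs $(f,Af)$, then $g=-u$ almost everywhere. By \eqref{eq:Planch}, $g\in\cH_{\rm ac}$, so $(u,g)$ is orthogonal to $(0,h)$. Hence there are compactly supported $f_n$ with $f_n\to0$ in $L^2$ and $Af_n\to h$ in $\cH_+$.

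The random vector $Y_n=\rho^{-1}\sum_{x\in\xi}f_n(x)v_x$ has mean $Af_n$. From the first two correlation functions we get
\[
\rho^2\,\EE\|Y_n-Af_n\|_+^2=\rho A(0,0)\int|f_n|^2d\lambda-\iint\overline{f_n(x)}A(x,y)|K(x,y)|^2f_n(y)\,\lambda(dx)\lambda(dy).
\]
The double integral is nonnegative by Schur's product theorem. Thus $\EE\|Y_n-h\|_+^2\to0$. Since $Q_\xi Y_n=0$, it follows that $Q_\xi h=0$ almost surely. Now let $h$ run through a countable dense subset of $\cH_{\rm s}$.

\emph{Step 2: Density.} Put $\cM(\xi)=U\cH^\xi$ on the invariant event of Step 1, and $\cM(\xi)=\{0\}$ off it. Apply Lemma \ref{lem:dim} with $B_n=\{w>n\}$; here $|B_n|\le n^{-1}\int w\,dt$. Almost surely, the $g_\phi\in\cH^\xi$ with $\phi=0$ on some $B_n$ are dense in $\cH^\xi$. They lie in $L^2$ by \eqref{eq:Planch}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:VP}}
In a RKHS with kernel $G$, the least squared norm of a function with $g(x)=1$ is $1/G(x,x)$. Therefore
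\[
1/\beta_*(x,\xi)=G^\xi(x,x)=\alpha(x,\xi),\qquad 1/\beta_{[\La]}(x,\xi)=G_{\La^c}^{\xi_\La}(x,x).
\]
By Proposition \ref{prop:finite}(a), the last number is the ratio \eqref{eq:alphaL}. This proves (a). By Lemma \ref{lem:limit}(c), \eqref{eq:VP} holds for every regular $\xi$. This gives (b), and together with Proposition \ref{prop:regular} it gives (c). \qed

\section{Proofs of Theorem \ref{thm:unique} and Theorem \ref{thm:exist}}
For uniqueness we use Lemma \ref{lem:interp} to show that, under any Gibbs measure, a square integrable function in $\cH_+$ can be made to vanish on the distant particles at small cost.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $\nu$ be a Gibbs measure and $\La\Subset E$. The space $\cH_\La$ is $\cH_+$ with an equivalent norm. In $\cH_\La$, let $\Pi_\eta$ be the orthogonal projection onto $\cH_\La\ominus\cH_\La^\eta$. Then $\|\Pi_\eta u\|_\La$ is the least norm of a function in $\cH_\La$ that equals $u$ on $\eta$.

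\emph{Step 1: A tail estimate.} We claim that for $u\in\cH_+\cap L^2$,
\begin{equation}\label{eq:tail}
\int\|\Pi_{\xi_{\La^c}}u\|_\La^2\,\nu(d\xi)\le\int_{\La^c}|u|^2d\lambda.
\end{equation}
Take $\La\subset\De\Subset E$ and condition on $\eta=\xi_{\De^c}$. By the Gibbs property and Proposition \ref{prop:finite}(c), the conditional law of $\xi_{\De\setminus\La}$ is $\sP_{\De\setminus\La}[G_\La^\eta]$. The RKHS of $G_\La^\eta$ is a closed subspace of $\cH_\La$. Hence $\|\Pi_\zeta u\|_\La^2\le m(\zeta)$, where $m$ is the function of Lemma \ref{lem:interp} for this kernel. Applying that lemma and integrating over $\eta$, we obtain
\[
\int\|\Pi_{\xi_{\De\setminus\La}}u\|_\La^2\,\nu(d\xi)\le\int_{\De\setminus\La}|u|^2d\lambda.
\]
As $\De\uparrow E$ the projections increase to $\Pi_{\xi_{\La^c}}$, and \eqref{eq:tail} follows by monotone convergence.

\emph{Step 2: Convergence of the conditional kernels.} Fix $x\in E$, and put $k_x=G_\La(\cdot,x)$ and $u=K(\cdot,x)$. Then $(k_x,u)_\La=K(x,x)=\|u\|_E^2$, so
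\[
\|k_x-u\|_\La^2=G_\La(x,x)-K(x,x)-\int_{\La^c}|u|^2d\lambda.
\]
Write $\Pi=\Pi_{\xi_{\La^c}}$. Since $\|\Pi k_x\|_\La^2\le2\|k_x-u\|_\La^2+2\|\Pi u\|_\La^2$, \eqref{eq:tail} gives
\[
\int\|\Pi k_x\|_\La^2\,d\nu\le2\big(G_\La(x,x)-K(x,x)\big).
\]
The right side tends to zero as $\La\uparrow E$, by Lemma \ref{lem:limit}(b). Moreover,
\[
G_\La^{\xi_{\La^c}}(x,y)=G_\La(x,y)-(\Pi k_x,\Pi k_y)_\La.
\]
Hence $G_\La^{\xi_{\La^c}}(x,y)\to K(x,y)$ in $L^1(\nu)$ for all $x,y\in E$.

\emph{Step 3: The correlation functions.} Put $\rho(X)=\int\det G^\xi(X)\,\nu(d\xi)$. The Gibbs property and Proposition \ref{prop:finite}(a), (b) show that for every $\La\Subset E$,
\[
\rho(X)=\int\det G_\La^{\xi_{\La^c}}(X)\,\nu(d\xi).
\]
By Proposition \ref{prop:finite}(c), $\rho$ is therefore the correlation function of $\nu$. Let $\La\uparrow E$. By Step 2, \eqref{eq:Had} and bounded convergence, $\rho(X)=\det K(X)$ for every $X$. Thus $\nu=\mu$. The case of a single point is \eqref{eq:mean}.
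\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
\emph{Existence.} Suppose that $A$ is bounded, or translation invariant with $\int w\,dt>0$. Then $\mu$-almost every configuration is regular.

Let $\La\subset\De\Subset E$. The marginal of $\mu$ on $\De$ is $\sP_\De[G_{\De^c}]$. By Proposition \ref{prop:finite}(a), the conditional law of $\xi_\La$ given $\xi_{\De\setminus\La}$ is
\begin{equation}\label{eq:cond}
\sP_\La\big[G_{\De^c}^{\xi_{\De\setminus\La}}\big].
\end{equation}
By \eqref{eq:Fred}, this law gives the empty configuration a mass at least $c=\exp(-\int_\La A(x,x)\,d\lambda)>0$. Martingale convergence yields $\mu(\xi_\La=\emptyset\mid\xi_{\La^c})\ge c$. Thus, for every $\mu$-null set $N$,
\[
c\,\mu(\xi_{\La^c}\in N)\le\mu(\xi_{\La^c}\in N,\ \xi_\La=\emptyset)\le\mu(N)=0.
\]
So $\xi_{\La^c}$ is almost surely regular too.

Apply Lemma \ref{lem:limit}(c) to $\xi_{\La^c}$. With \eqref{eq:Had} and dominated convergence, it shows that \eqref{eq:cond} converges in total variation to $\sP_\La[G^{\xi_{\La^c}}]$, almost surely. By martingale convergence, this limit is the conditional law of $\xi_\La$ given $\xi_{\La^c}$. Hence $\mu$ is a Gibbs measure. It is the only one by Theorem \ref{thm:unique}.

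\emph{The Papangelou intensity.} Condition on $\eta=\xi_{\La^c}$. The left side of \eqref{eq:GNZ} becomes
\[
\frac1{\det(I+G^\eta|_\La)}\iint F(X,\zeta\cup\eta)\det G^\eta(X\zeta)\,L_\La(dX)\,L_\La(d\zeta).
\]
Overlapping $X$ and $\zeta$ contribute nothing, because the determinant then vanishes. Now Proposition \ref{prop:finite}(a) gives \eqref{eq:GNZ}.

\emph{Nonexistence.} If $A$ is translation invariant and $w=0$ almost everywhere, then $K=0$ and $\mu=\delta_\emptyset$. Since $\alpha(x,\emptyset)=A(x,x)>0$, \eqref{eq:mean} fails. So there is no Gibbs measure.
\end{proof}

\section{Proof of Theorem \ref{thm:old}}
\subsection{The Criterion and the Almost Sure Identity}
(a) Clearly $\cL^\xi\subset\cH^\xi$. For $x\notin\xi$, the numbers $\alpha$ and $1/\beta$ are the squared norms of the functional $g\mapsto g(x)$ on $\cH^\xi$ and on $\cL^\xi$. So $\alpha-1/\beta$ is its squared norm on $\cH^\xi\ominus\cL^\xi$, and $\alpha\beta\ge1$. Equality holds for all $x\notin\xi$ exactly when all functions in $\cH^\xi\ominus\cL^\xi$ vanish off $\xi$. Since they also vanish on $\xi$, this means $\cH^\xi=\cL^\xi$.

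(b) Here $\cH_+=\cH_{\rm ac}$. The projection onto $\cL^\xi$ is a strong limit of local functions of $\xi$, hence measurable. Apply Lemma \ref{lem:dim} to $\cM(\xi)=U(\cH^\xi\ominus\cL^\xi)$ and $B_n=\{w>n\}\cup\{w<1/n\}$. By (a), it suffices to show that every $g_\phi\in\cH^\xi\ominus\cL^\xi$ with $\phi=0$ on some $B_n$ is zero.

For such $\phi$, both $\phi$ and $\phi w$ lie in $L^2(dt)$. We have
\[
\int e^{2\pi ix\cdot t}\phi w\,dt=g_\phi(x)=0\quad(x\in\xi),\qquad
\int e^{2\pi ix\cdot t}\phi\,dt=(e_x,g_\phi)_+=0\quad(x\notin\xi).
\]
Parseval's formula gives $\|g_\phi\|_+^2=\int\overline\phi\,\phi w\,dt=0$. \qed

\subsection{The Counterexample}
The condition that $\cL^\xi=\cH^\xi$ for all $\xi$ is known as \emph{hereditary completeness} of the biorthogonal system $(v_x,e_x)$. Abstract systems without this property are classical \cite{Ma}. Examples among nonharmonic exponentials were found by Baranov, Belov and Borichev \cite{BBB}, and in weighted spaces by Semenov \cite{Se}. We need an example with the frequency set $\ZZ$. To build it we place martingale differences at widely separated frequencies, a standard device (cf.\ \cite{Bo}).

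For $f\in L^1(\TT)$ put $\operatorname{spec}f=\{k\in\ZZ:\int e^{2\pi ikt}f\,dt\ne0\}$. We may assume that $\Phi(s)\ge s^2$.

\medskip
\emph{Step 1: Building blocks.} For odd $n$ choose a prime $p_n\equiv1\pmod4$ with $p_n\ge2^n\Phi(4^{n+2})$. For even $n$ put $p_n=2$. Then
\[
M^4:=\Phi(1)+\sum_{n\ge1}\frac{\Phi(4^n)}{p_1\cdots p_{n-1}}<\infty,\qquad M\ge1.
\]
Let $I_n=[0,1/p_n)$. We define functions $\phi_n,\psi_n\ge0$ on $\TT$ that are constant on each interval $[j/p_n,(j+1)/p_n)$, $0\le j<p_n$. For even $n$ let $\phi_n=2\cdot1_{I_n}$ and $\psi_n=1$. For odd $n$ write $p=p_n$, let $\chi$ be the Legendre symbol modulo $p$, and give $\phi_n$ and $\psi_n$ the respective values
\[
\frac{1+\chi(j)+\sqrt p\,\delta_{j0}}{1+p^{-1/2}},\qquad\frac{1-\chi(j)+\sqrt p\,\delta_{j0}}{1+p^{-1/2}}
\]
on the $j$-th interval. Both equal $\sqrt p$ on $I_n$. For all $n$ we have:
\begin{itemize}
\item[(i)] $\int\phi_n=\int\psi_n=1$;
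\item[(ii)] off $I_n$, both functions are at most $2$, and $\phi_n\psi_n=0$;
\item[(iii)] $\operatorname{spec}\phi_n\cap\operatorname{spec}\psi_n=\{0\}$.
\end{itemize}
Only (iii) for odd $n$ needs comment. At nonzero multiples of $p$, the Fourier coefficients of such step functions vanish. For $p\nmid k$, Gauss's formula $\sum_j\chi(j)e^{2\pi ijk/p}=\chi(k)\sqrt p$ shows that the two coefficients are multiples of $1+\chi(k)$ and $1-\chi(k)$. One of these is zero.

\medskip
\emph{Step 2: The weight.} Let $N_n$ be positive integers such that $N_np_n$ divides $N_{n+1}$; they will be chosen in Step 3. The digits $\lfloor p_nN_nt\rfloor\bmod p_n$ are then independent and uniformly distributed. Let
\[
\Omega_n=\{t:\ N_kt\in I_k\ (\operatorname{mod}1)\text{ for all }k<n\}.
\]
This set has measure $1/(p_1\cdots p_{n-1})$. Put
\[
a_n(t)=1_{\Omega_n}(t)\prod_{k<n}\phi_k(N_kt),\qquad b_n(t)=1_{\Omega_n}(t)\prod_{k<n}\psi_k(N_kt).
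\]
By independence,
\begin{equation}\label{eq:ab}
\int a_n^2=2^{\lfloor(n-1)/2\rfloor},\qquad\int b_n^2=2^{-\lfloor(n-1)/2\rfloor},\qquad
\int b_n\le\int a_n=\prod_{k<n,\ k\text{ odd}}p_k^{-1/2}\to0.
\end{equation}
On $\Omega_n\setminus\Omega_{n+1}$ define $f(t)=a_n(t)\phi_n(N_nt)$ and $g(t)=b_n(t)\psi_n(N_nt)$. This defines $f,g\ge0$ almost everywhere, and $fg=0$ by (ii). Telescoping gives
\[
1+\sum_{k\le n}a_k(t)\big(\phi_k(N_kt)-1\big)=f(t)1_{\Omega_{n+1}^c}(t)+a_{n+1}(t),
\]
and similarly for $g$. Each term of the sum has mean zero, by (i) and independence. By \eqref{eq:ab} and monotone convergence, $\int f=\int g=1$. Hence, with convergence in $L^1$,
\begin{equation}\label{eq:series}
f-1=\sum_na_n\cdot\big(\phi_n(N_n\,\cdot)-1\big),\qquad g-1=\sum_nb_n\cdot\big(\psi_n(N_n\,\cdot)-1\big).
\end{equation}

Let $w=4^{-n}$ on the part of $\Omega_n\setminus\Omega_{n+1}$ where $f\ne0$, and let $w=1$ elsewhere. In particular, $w=1$ wherever $g\neq0$. From (ii) and \eqref{eq:ab} we obtain, whatever the $N_n$ are,
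\begin{equation}\label{eq:bounds}
\int w^{-2}\le\int\Phi(1/w)\le M^4,\quad\int f^2w\le4,\quad\int\frac{g^2}w\le16,\quad\int(f-1)g=-1.
\end{equation}

\medskip
\emph{Step 3: Separating the spectra.} Put $\varepsilon=1/(10M)$. We choose $N_n$ and real trigonometric polynomials $r_n,s_n$ inductively. At stage $n$ the bounded functions $a_n,b_n$ are already determined. Let $\tilde a,\tilde b,\tilde\phi,\tilde\psi$ be the Fej\'er means of degree $D$ of $a_n$, $b_n$, $\phi_n-1$, $\psi_n-1$, and put
\[
r_n(t)=\tilde a(t)\tilde\phi(N_nt),\qquad s_n(t)=\tilde b(t)\tilde\psi(N_nt).
\]
The Fej\'er means converge in $L^8$, and $t\mapsto N_nt$ preserves the measure. By H\"older's inequality we can therefore fix $D$ so that, for every value of $N_n$, the polynomials $r_n,s_n$ are within $2^{-n}\varepsilon$ in $L^4$ of the $n$-th terms in \eqref{eq:series}.

Let $D'\ge0$ bound the degrees of all earlier $r_k,s_k$. Choose $N_n>2D+D'$ subject to the divisibility condition. By (i) and (iii), the spectra of $\tilde\phi$ and $\tilde\psi$ are disjoint and omit $0$. So the spectra of $r_n$ and $s_n$ are disjoint from each other and from $[-D',D']$.

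The series $\tilde f=\sum_nr_n$ and $\tilde g=1+\sum_ns_n$ converge in $L^1$, and their sums have disjoint spectra. They differ from $f-1$ and from $g$ by at most $\varepsilon$ in $L^4$. By \eqref{eq:bounds} and the Cauchy--Schwarz inequality,
\[
\|\tilde f-(f-1)\|_{L^2(w)}\le\varepsilon,\qquad\|\tilde g-g\|_{L^2(1/w)}\le M\varepsilon.
\]
Also $\|f-1\|_{L^2(w)}\le3$ and $\|g\|_{L^2(1/w)}\le4$. Hence $\tilde f\in L^2(w)$, $\tilde g\in L^2(1/w)$, and
\begin{equation}\label{eq:nonzero}
\Big|\int\tilde f\tilde g+1\Big|\le4\varepsilon+3M\varepsilon+M\varepsilon^2<1.
\end{equation}

\medskip
\emph{Step 4: Conclusion.} The convolution operator $A$ with symbol $w$ is bounded and injective. Under the Fourier transform $\cH_-$ is $L^2(w)$, which embeds continuously in $L^1$ because $1/w\in L^1$. Its elements are thus determined by their Fourier coefficients, and these are continuous functionals. So (H) holds.

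Let $\xi=\operatorname{spec}\tilde f$. The functional $g_\phi\mapsto\int\tilde f\phi w\,dt$ is continuous on $\cH_+$. The vector $e_y$ corresponds to $\phi=e^{-2\pi iyt}/w$, and $\tilde f$ is real. So the functional vanishes on $\cL^\xi$. For $\phi=\tilde g/w$, the function $g_\phi$ lies in $\cH^\xi$, because the spectra of $\tilde f$ and $\tilde g$ are disjoint. By \eqref{eq:nonzero}, the functional does not vanish on it. Thus $\cL^\xi\ne\cH^\xi$, and (c) follows from (a). \qed

\begin{rem}
The step of \cite{Y} that fails is Lemma 3.7. Its proof checks the convergence of the dual norms on the closed span of $\{e_y:y\in R\}$. The convergence is needed on all vectors of $\cH_+$ supported in $R$, and this space can be larger.

Note also that $\alpha(x,\xi_\La\cup\La^c)\to1/\beta(x,\xi)$, while $\alpha(x,\xi_\La)\to\alpha(x,\xi)$. By monotonicity, $\alpha(x,\cdot)$ is continuous at $\xi$ exactly when $\alpha\beta=1$. So the continuity deduced from (H) in \cite[Subsection 3.3]{CY} can fail as well. Under the conditions of Theorem \ref{thm:old}(b) it holds almost everywhere.
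\end{rem}

\appendix
\section{Appendix}
We illustrate the scope of Theorems \ref{thm:unique} and \ref{thm:exist} with three examples.

\medskip
(i) \emph{Infinite range and high activity.} On $\RR^d$, the kernel $A(x,y)=ze^{-|x-y|^2}$ has exactly one Gibbs measure for every $z>0$. Adding a positive constant to $A$ adds an atom to $\sigma$, and so leaves the Gibbs measure unchanged.

\medskip
(ii) \emph{Multiples of a projection.} Let $P$ be a kernel whose RKHS is isometrically contained in $L^2$, and let $A=zP$. Then $K=\frac z{1+z}P$, and $\mu$ is an independent thinning of the DPP of $P$. It is a Gibbs measure, although $\ker A\neq\{0\}$ unless $P=I$. By \eqref{eq:mean}, the mean squared $L^2$-distance from $P(\cdot,x)$ to the span of $\{P(\cdot,y):y\in\xi\}$ is $P(x,x)/(1+z)$. Letting $z\to\infty$ recovers the completeness theorem of Lyons \cite{L} and of Bufetov, Qiu and Shamov \cite{BQS}.

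\medskip
(iii) \emph{An unbounded kernel without a Gibbs measure.} Let $(u_n)_{n\ge1}$ be the standard basis of $l^2$. Let $E$ consist of a point $o$ and the points $(n,\pm)$, $n\ge1$, with counting measure. Put $m_n=4^{n^2}$, and let $A$ be the Gram kernel of the vectors
\[
v_o=u_1,\qquad v_{(n,\pm)}=\sqrt{m_n}\,(u_n\pm2u_{n+1}).
\]
Then $\cH_+$ is identified with $l^2$. Each $u_n$ corresponds to a finitely supported function on $E$, so $\cH_+\cap L^2$ is dense in $\cH_+$.

The form $\|\cdot\|_E^2$ is diagonal in the basis $(u_n)$. Its entries $d_n$ satisfy $d_1=10$ and $d_n\ge2m_n$. Hence $K(o,o)=1/10$, and the $\mu$-probability that both points $(n,\pm)$ are occupied is
\[
\frac{16m_n^2}{d_nd_{n+1}}\le\frac{4m_n}{m_{n+1}}=16^{-n}.
\]
So with probability at least $1-\frac1{10}-\frac1{15}=\frac56$, the point $o$ is empty and no pair is fully occupied. On this event we can choose signs successively so that $g=u_1\pm\frac12u_2\pm\frac14u_3\pm\cdots$ is orthogonal to all $v_y$, $y\in\xi$. Then $\alpha(o,\xi)\ge\|g\|^{-2}=\frac34$. Thus $\int\alpha(o,\xi)\,d\mu\ge\frac58>K(o,o)$. By Theorem \ref{thm:unique}, there is no Gibbs measure.

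\end{document}
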